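\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{prp}{Property}
\newtheorem*{question}{Question}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\lng}{\rightsquigarrow}

\title{Recognizing Planar Lattices with Page-Number 2 is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A directed acyclic graph (DAG) has page-number at most $2$ if its vertices can be sorted topologically and its edges split into two crossing-free sets. Bekos et al.\ [\emph{Theor.\ Comput.\ Sci.}, 2023] proved that testing this is \NP-complete for $st$-planar graphs and for planar posets. They asked about the intersection of the two classes, the planar lattices. We prove that the problem is \NP-complete for planar lattices, even if all indegrees and outdegrees are at most $2$ and all internal faces have length $4$ or $5$. Under the Exponential Time Hypothesis, the known $2^{O(\sqrt N)}$-time algorithm for $N$-vertex inputs is optimal on this class. We also determine the exact degree thresholds: every $st$-planar graph of maximum degree $3$ has page-number at most $2$, whereas for planar posets the problem is \NP-complete already at maximum degree $3$, and for arbitrarily large girth.
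\end{abstract}

\section{Introduction}

A \emph{book embedding} places the vertices of a graph on a line, the \emph{spine}, and distributes the edges among \emph{pages} so that no two edges of a page have alternating ends. The least possible number of pages is the \emph{page-number} of the graph.

For undirected graphs, the case of two pages is well understood. Deciding it is \NP-complete~\cite{Wig} and can be done in $2^{O(\sqrt N)}$ time for $N$ vertices, which is optimal under the Exponential Time Hypothesis (ETH)~\cite{Ganian}. Two pages always suffice for planar graphs of maximum degree $4$~\cite{BGR} and for triangle-free planar graphs~\cite{KO}.

For a DAG, the order on the spine has to be topological. Whether planar posets have bounded page-number is a long-standing question~\cite{NP89}; a sublinear bound is known~\cite{JMU}. Two pages suffice for trees and unicyclic DAGs~\cite{HPT} and for N-free upward planar graphs~\cite{MS}. On the algorithmic side, one page can be tested in linear time~\cite{HP}. Binucci et al.~\cite{Binucci} proved \NP-completeness for every fixed number $k\ge3$ of pages. They also gave a $2^{O(\sqrt N)}$-time two-page test for \emph{$st$-planar graphs}, that is, DAGs with one source and one sink that can be drawn planarly with both on the outer face. Recently, Da Lozzo, Frati, and Rutter~\cite{DFR} proved \NP-completeness for two pages with a prescribed page assignment.

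The work closest to ours is by Bekos et al.~\cite{Bekos}, who proved a conjecture of Heath and Pemmaraju~\cite{HP}: the two-page problem is \NP-complete, both for $st$-planar graphs and for \emph{planar posets} (upward planar graphs without transitive edges). Their first reduction relies on transitive edges and their second on additional sources and sinks. The graphs that have neither are the diagrams of planar lattices~\cite{KR}, and we call them \emph{planar lattices} for short. This case was left open.

\begin{question}[Bekos et al.~\cite{Bekos}]
How hard is it to recognize the planar lattices that admit a $2$-page book embedding?
\end{question}

\noindent\textbf{Our contribution.} In Section~\ref{sec:lattice} we show that the problem is \NP-complete, even for planar lattices whose indegrees and outdegrees are at most $2$ and whose internal faces have length $4$ or $5$. The reduction also excludes $2^{o(\sqrt N)}$-time algorithms under ETH. In Section~\ref{sec:poset} we prove \NP-completeness for planar posets of maximum degree $3$ and for planar lattices of maximum degree $4$, in both cases with arbitrarily large girth. Section~\ref{sec:optimal} shows that the bounds on degrees and face lengths cannot be lowered. The resulting classification by maximum degree $\Delta$ is the following.

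\begin{center}
\begin{tabular}{l|ccc}
Page-number at most $2$? & $\Delta\le2$ & $\Delta=3$ & $\Delta\ge4$\\\hline
planar lattices, $st$-planar graphs & always & always & \NP-complete\\
planar posets, all DAGs & always~\cite{HPT} & \NP-complete & \NP-complete
\end{tabular}
\end{center}

As in~\cite{Bekos}, we reduce from planar forms of satisfiability, and our first reduction stores truth values in arrays of quadrilateral faces. However, we reason about pages rather than Hamiltonian paths, using a local criterion given in Section~\ref{sec:prelim}. Section~\ref{sec:conclusions} lists open problems.

\section{Preliminaries}\label{sec:prelim}

All DAGs are simple. An \emph{$st$-plane graph} is an $st$-planar graph with an upward planar embedding. We use the following standard facts about these graphs~\cite{DETT}. Every internal face is bounded by two directed paths, its \emph{left path} $\ell_1,\dots,\ell_p$ and its \emph{right path} $r_1,\dots,r_q$, written as sequences of edges. An edge is transitive if and only if it is the whole left or right path of an internal face. The graph can be built from its left boundary by adding the internal faces one at a time, each with its left path on the current right boundary. From now on, ``face'' means internal face unless we say otherwise.

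A \emph{coloring} is a map $\chi$ from the edges to $\{0,1\}$. It \emph{satisfies} a face bounded by two directed paths if
\begin{itemize}
\item[(F1)] $\chi(\ell_1)\le\chi(r_1)$ and $\chi(\ell_p)\le\chi(r_q)$, and
\item[(F2)] the left path contains color $0$ if $q\ge2$, and the right path contains color $1$ if $p\ge2$.
\end{itemize}
It is \emph{sorted} at a vertex if the colors of the outgoing edges are non-decreasing from left to right, and so are those of the incoming edges. In an $st$-plane graph, (F1) holds for all faces exactly when $\chi$ is sorted at all vertices. Flipping the embedding and complementing the colors preserves all these conditions.

We view a $2$-page book embedding as an upward planar drawing with a vertical spine, and give color $0$ to the left page and color $1$ to the right page. We claim no novelty for the next two properties. They are close to the characterization in~\cite{DFR}, where sortedness is called $4$-modality, and the face-by-face construction goes back to~\cite{Binucci}. We prove them in the form we need.

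\begin{prp}\label{p:nec}
The coloring of a $2$-page book embedding of a DAG is sorted at every vertex and satisfies every face bounded by two directed paths.
\end{prp}
\begin{proof}
Sortedness is immediate and gives (F1). If $q\ge2$, the right path has an inner vertex. At the height of this vertex the left path is strictly left of the spine, so it contains color $0$. The other half of (F2) is symmetric.
\end{proof}

\begin{prp}\label{p:suf}
From a coloring that satisfies all faces of an $st$-plane graph, one obtains a $2$-page book embedding in linear time.
\end{prp}
\begin{proof}
We add the faces one at a time and maintain a book embedding whose pages are the colors, such that (i)~no vertex of the right boundary lies strictly between the ends of an edge of color $1$, and (ii)~the ends of every edge of color $0$ on the right boundary are consecutive on the spine. Call the space between these ends the \emph{gap} of the edge. The invariants hold for the left boundary.

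Consider the next face. If $q=1$, then $\chi(r_1)=1$ and there is no vertex to place. Otherwise we insert the inner vertices of the right path, in their order, as follows.
\begin{itemize}
\item If $p=1$ or $\chi(r_1)=\chi(r_q)=1$, they all go into the gap of an edge of color $0$ of the left path.
\item Otherwise, if exactly one of $r_1,r_q$ has color $0$, they all go into the gap of $\ell_1$ or $\ell_p$, respectively.
\item Otherwise, some $r_j$ has color $1$. The vertices before $r_j$ go into the gap of $\ell_1$, the others into that of $\ell_p$.
\end{itemize}
These gaps exist by (F1), (F2), and (ii). Every new edge of color $0$ joins consecutive vertices. By (i), an old edge of color $1$ passes over no vertex of the new right path, so it crosses no new edge. Since the new right boundary is a directed path, the new edges do not cross each other, and (i) and (ii) persist.
\end{proof}

A planar graph is \emph{rigid} if, ignoring directions, it is a subdivision of a triconnected graph. Its combinatorial embedding is then unique up to a flip. Triconnectivity is preserved by \emph{splitting} a vertex of degree $4$ into two adjacent vertices of degree $3$~\cite{Tutte}, and by adding a \emph{handle}, that is, subdividing two distinct edges and joining the two new vertices~\cite{BG}.

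Both reductions start from a \emph{grid} $\Gamma$. Its vertices are the points of a large rectangle in $\mathbb Z^2$, and its edges lead to the east and north neighbors. We take $(1,1)$ as the upward direction, so north-west is left. Then $\Gamma$ is a rigid planar lattice. Its faces are called \emph{cells} and are named after their south-west corners. The left path of a cell consists of its west and north sides, and the right path of its south and east sides. At an interior vertex we denote by $a,a'$ the edges coming from the west and the south, and by $c,c'$ the edges going north and east. Thus $a$ is left of $a'$ and $c$ is left of $c'$.

A point $(i,j)$ is \emph{even} or \emph{odd} according to $i+j$. Let $\Lambda$ be the digraph on $\mathbb Z^2$ in which even points have arcs to their north and south neighbors, and odd points to their west and east neighbors. Every unit square is a directed $4$-cycle of $\Lambda$. The arcs of $\Lambda$ will act as implications.

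\section{NP-completeness Proof for Planar Lattices}\label{sec:lattice}

We first express 3-SAT by equations laid out on the grid. We then enforce these equations by splitting vertices and subdividing edges.

\paragraph{Cells.} The \emph{exits} of an even cell are its north and south sides, and those of an odd cell are its west and east sides. The other two sides are its \emph{entries}. Thus an edge between two cells is an exit of one and an entry of the other, as prescribed by $\Lambda$. The \emph{value} of an edge $e$ of $\Gamma$ is $u(e)=\chi(e)$ if its tail is even, and $u(e)=1-\chi(e)$ otherwise. If $e$ is subdivided, both halves use the rule of $e$.

\begin{prp}\label{p:cell}
Consider a cell, some of whose sides may be subdivided.
\begin{itemize}
\item[(a)] If it is satisfied, then $u(e)\le u(e')$ for every unsubdivided entry $e$ and unsubdivided exit $e'$.
\item[(b)] It is satisfied if both entries have value $0$, or both exits have value $1$. Here, for a subdivided side, only the half incident to the source or sink of the cell matters.
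\end{itemize}
\end{prp}
\begin{proof}
In an even cell, $u=\chi$ on the west and south sides and $u=1-\chi$ on the other two. The inequalities for the pairs (west, south) and (east, north) are (F1), and those for (west, north) and (east, south) are (F2). The hypothesis of (b) says that $\chi(\ell_1)=0$ and $\chi(r_q)=1$, or that $\chi(r_1)=1$ and $\chi(\ell_p)=0$. Either implies (F1) and (F2). In an odd cell, values are complemented and entries and exits are exchanged.
\end{proof}

\paragraph{Layouts.} Partition the cells into $2\times2$ \emph{blocks} whose corners have even coordinates. A \emph{layout} labels every block with a Boolean variable or with $0$, and marks some block corners as \emph{junctions} of type $1$ or $2$, subject to the following rules.
\begin{itemize}
\item[(L1)] The blocks labeled with any one variable are connected through common sides.
\item[(L2)] The $16$ blocks around a junction are labeled as follows, with north on top:
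\[
\begin{array}{cc|cc}
0&w&0&0\\ 0&w&y&y\\\hline x&x&z&0\\ 0&0&z&0
\end{array}
\]
Here $x,y,w,z$ are variables with $\{x,y\}\cap\{w,z\}=\emptyset$. The arrays of different junctions are disjoint.
\item[(L3)] Blocks labeled with different variables share a side only if both are incident to the same junction.
\end{itemize}
A junction stands for an equation over the integers, where $\bar x=1-x$:
\[
w+z=xy\quad\text{(type 1)},\qquad\qquad \bar w+\bar z=\bar x\,\bar y\quad\text{(type 2)}.
\]
The layout is \emph{solvable} if all its equations can be satisfied simultaneously.

\begin{prp}\label{p:layout}
Given a $3$-SAT formula $\phi$ with $n$ variables and $m$ clauses, one can construct in polynomial time a layout with $O(nm)$ blocks that is solvable if and only if $\phi$ is satisfiable.
\end{prp}
\begin{proof}
If $x$ and $y$ are used nowhere else, an equation of type 1 expresses $w+z\le1$, and one of type 2 expresses $w+z\ge1$. One of each gives a NOT gate. The former, with the same variable as $w$ and $z$, forces this variable to be $0$. An equation of type 1 whose $z$ is forced to be $0$ gives the AND gate $w=xy$. All these systems are planar, and wire crossings can be replaced by a fixed planar circuit of AND and NOT gates~\cite{McColl}. Hence every circuit translates into a planar system of equations.

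Take an $n\times m$ array of tiles, with a row for each variable and a column for each clause. A tile passes the value of its variable from west to east. It also receives a bit from the south and passes it north, after taking the OR with the literals of its variable that occur in its clause. A border of further tiles forces the bits to be $0$ at the bottom and $1$ at the top. The resulting system is solvable if and only if $\phi$ is satisfiable.

There are finitely many kinds of tile. Draw the system of each kind in a square, with its terminals at the midpoints of the sides. Represent each variable by a tree, so that trees meet only at equations, where the four branches leave as in (L2). The orientation of their cyclic order is irrelevant, as both equations are symmetric in $w$ and $z$. Approximating the trees by blocks of a fine enough grid gives (L1)--(L3), and one constant resolution works for all kinds of tile.
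\end{proof}

\paragraph{Junction gadget.} Given a layout, we turn $\Gamma$ into a graph $G$. Cells inherit the labels of their blocks, and we use coordinates in which the junction under consideration is the origin.

Split every junction into a vertex $v_1$ incident to $a,c$ and a vertex $v_2$ incident to $a',c'$. Join them by the edge $\mu=v_1v_2$ for type 1, and by $\mu=v_2v_1$ for type 2. Then subdivide once
\begin{itemize}
\item[(S1)] every edge that is an exit of a cell labeled with a variable and an entry of a cell labeled $0$;
\item[(S2)] the edges $(0,-2)(0,-1)$ and $(0,1)(0,2)$ at each junction of type 1, and the edges $(-2,0)(-1,0)$ and $(1,0)(2,0)$ at each junction of type 2.
\end{itemize}
The cells $S=(-1,-1)$ and $T=(0,0)$ gain the edge $\mu$ and are called \emph{special}. All other cells are \emph{ordinary}. Let $b,b'$ be the west and south sides of $S$, and $d,d'$ the north and east sides of $T$. For type 1, the left and right paths are
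\[
S:\ (b,a,\mu)\text{ and }(b',a'),\qquad\qquad T:\ (c,d)\text{ and }(\mu,c',d').
\]
Reflection in the line $i=j$, together with complementing the colors, exchanges entries and exits and complements all values. It turns the four blocks incident to a junction of type 2 into those of a junction of type 1, with $w$ and $z$ exchanged. It will therefore suffice to analyze type 1.

\begin{prp}\label{p:shape}
$G$ is a rigid planar lattice. Its indegrees and outdegrees are at most $2$, and its faces have length $4$ or $5$.
\end{prp}
\begin{proof}
The splits and subdivisions keep the graph rigid and $st$-plane, respect the degree bounds, and shorten no left or right path. It remains to see that each cell gains at most one edge.

Two sides of a cell are inside its block and are never subdivided. The other two, its \emph{outer} sides, are one entry and one exit. The outer sides of a special cell are among $a,a',c,c'$, which are not subdivided. Rule (S1) affects only exits of cells labeled with a variable and entries of cells labeled $0$. Hence a cell can have two subdivided sides only if (S2) subdivides its entry. This happens for the cells $(0,-2)$ and $(-1,1)$ in type 1, and $(-2,-1)$ and $(1,0)$ in type 2. Their outer exits face south, north, west, and east, respectively. By (L2), each of them leads to a block with the same label, so it is not subdivided.
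\end{proof}

\begin{theorem}\label{t:lattice}
Deciding whether a DAG has page-number at most $2$ is \NP-complete, even for planar lattices whose indegrees and outdegrees are at most $2$ and whose internal faces have length $4$ or $5$. Unless ETH fails, no algorithm solves the $N$-vertex instances of this kind in $2^{o(\sqrt N)}$ time.
\end{theorem}
\begin{proof}
A book embedding is a certificate, so the problem is in \NP. Given $\phi$, construct the layout of Property~\ref{p:layout} and the graph $G$, which has $N=O(nm)$ vertices. We show that $G$ has page-number at most $2$ if and only if the layout is solvable. Both claims follow, since ETH excludes a $2^{o(n+m)}$-time algorithm for 3-SAT~\cite{IPZ}.

Suppose first that the layout has a solution, and give each cell the value of its label. An ordinary cell of value $0$ \emph{requests} value $0$ on its entries, and one of value $1$ requests value $1$ on its exits. On a subdivided side, the request concerns only the half incident to the source or sink of the cell. The two cells sharing such a side thus address different halves.

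Two requests can therefore conflict only on an unsubdivided edge that is an exit of a cell of value $1$ and an entry of a cell of value $0$. By (S1) and (L3), such an edge lies between two blocks incident to a junction, say of type 1. By (S2), the only candidates are $(-2,0)(-1,0)$, which leads from label $w$ to label $x$, and $(1,0)(2,0)$, which leads from $z$ to $y$. Since $w+z=xy$, we have $w\le x$ and $z\le y$, so there is no conflict. We grant all requests, and Property~\ref{p:cell}(b) shows that the ordinary cells are satisfied.

Give each side of a special cell the value of the ordinary cell across it. This agrees with the requests, and for type 1 it means
\begin{equation}\label{e:colors}
\begin{gathered}
\chi(b)=\chi(b')=x,\qquad \chi(d)=\chi(d')=1-y,\\
\chi(a)=1-w,\qquad \chi(c)=w,\qquad \chi(a')=1-z,\qquad \chi(c')=z.
\end{gathered}
\end{equation}
Set $\chi(\mu)=1$ if $w=1$ or $x=0$, and $\chi(\mu)=0$ otherwise. Then $w\le\chi(\mu)\le1-z$, which gives (F1) for $S$ and $T$. The right path of $S$ contains color $1$ because $z\le x$, and the left path of $T$ contains color $0$ because $w\le y$. If $\chi(\mu)=1$, then $a$ or $b$ has color $0$. If $\chi(\mu)=0$, then $w=0$ and $x=1$, so $z=y$ and one of $c',d'$ has color $1$. Thus $S$ and $T$ are satisfied. Color the remaining edges arbitrarily and apply Property~\ref{p:suf}.

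Conversely, suppose that $G$ has a $2$-page book embedding. The graph is rigid, and only its outer face contains both the source and the sink. After possibly exchanging the pages, Property~\ref{p:nec} thus gives a coloring that satisfies all faces of our embedding.

Let $\xi$ be a variable. Consider the center of a block labeled $\xi$, or the midpoint of a side shared by two such blocks. The four edges at this vertex are unsubdivided, and the four cells around it form a directed cycle of $\Lambda$. By Property~\ref{p:cell}(a), the values of the four edges obey a cyclic chain of inequalities, so they are equal. A special cell takes part in such a chain only at its source or sink, where the required inequality is (F1) and still holds. By (L1), all edges at the centers of the blocks labeled $\xi$ have the same value. We assign this value to $\xi$.

Each ordinary cell labeled $\xi$ has an entry and an exit at the center of its block. Hence
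\begin{equation}\label{e:bounds}
\text{its unsubdivided entries have value}\le\xi\quad\text{and its unsubdivided exits have value}\ge\xi.
\end{equation}
Consider a junction of type 1. The first line of \eqref{e:colors} holds, as $b,b',d,d'$ are incident to block centers. Applying \eqref{e:bounds} to the cells $(-1,0)$ and $(0,-1)$ gives
\[
\chi(a)\ge1-w,\qquad\chi(c)\ge w,\qquad\chi(a')\le1-z,\qquad\chi(c')\le z.
\]
By (F1), we have $w\le\chi(c)\le\chi(\mu)\le\chi(a')\le1-z$. Condition (F2) for the paths $(b',a')$ and $(c,d)$ gives $z\le x$ and $w\le y$. Applying \eqref{e:bounds} on both sides of the edges $(-2,0)(-1,0)$ and $(1,0)(2,0)$ gives $w\le x$ and $z\le y$. Altogether, $w+z\le xy$.

If this inequality were strict, then $x=y=1$ and $w=z=0$. In that case $\chi(b)=\chi(a)=1$, so $S$ forces $\chi(\mu)=0$. Also $\chi(c')=\chi(d')=0$, so $T$ forces $\chi(\mu)=1$, a contradiction. Hence all equations hold.
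\end{proof}

\section{NP-completeness Proof for Subcubic Planar Posets}\label{sec:poset}

In this section, truth values are stored at the vertices of $\Gamma$ instead of its cells. Fix an integer $g\ge4$. A \emph{long edge}, written $\lng$, is a directed path of $g$ edges whose inner vertices have degree $2$. Edges that are not part of a long edge are \emph{short}.

\begin{prp}\label{p:sat}
Satisfiability is \NP-complete for formulas with a planar incidence graph in which every variable occurs at most three times and every clause has one of the forms $(x\lor y)$, $(\bar x\lor\bar y)$, $(\bar x\lor y\lor\bar z)$, with distinct variables.
\end{prp}
\begin{proof}
Start from {\sc Planar 3-SAT}~\cite{Lich} and eliminate unit clauses and repetitions within clauses. Replace each variable with more than three occurrences by one copy per occurrence, and link the copies by a cycle of implications in their planar order. To change the sign of a literal $\lambda$ in a clause, replace it by a literal $\lambda'$ of the opposite sign on a new variable and add the clause $(\overline{\lambda'}\lor\lambda)$. The two literals of this new clause have the same sign. All steps preserve planarity and satisfiability.
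\end{proof}

\paragraph{Wire gadget.} This gadget replaces an interior vertex $v$ of $\Gamma$. It consists of three paths from a source $\sigma$ to a sink $\tau$, from left to right:
\[
\sigma\to\alpha_1\lng\alpha_2\to\tau,\qquad \sigma\to h\to\tau,\qquad \sigma\to\beta_1\lng\beta_2\to\tau.
\]
The edges $a,a'$ of $v$ enter $\alpha_1,\beta_1$, and the edges $c,c'$ leave $\alpha_2,\beta_2$, respectively. Given a coloring, put $\kappa_v=\chi(\sigma h)$. Let $u_v=\kappa_v$ if $v$ is even, and $u_v=1-\kappa_v$ otherwise.

\paragraph{Binary clause gadget.} This gadget splits a vertex $v$ as in a junction of type 1. Its \emph{ports} are the north and south neighbors of $v$. It represents $(x\lor y)$ if $v$ is even, and $(\bar x\lor\bar y)$ if $v$ is odd.

\paragraph{Ternary clause gadget.} This gadget represents $(\bar x\lor y\lor\bar z)$. It replaces an even vertex $v$, its north neighbor $v'$, and the edge between them. It consists of the edge $\alpha_2h_2$ and three paths, from left to right:
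\[
\sigma\to\alpha_1\lng\alpha_2\to\alpha_3\lng\alpha_4\to\tau,\qquad
\sigma\to h_1\to h_2\to\tau,\qquad
\sigma\lng\beta_1\lng\beta_2\lng\beta_3\lng\tau.
\]
The edge $e_1$ from the west neighbor of $v$ enters $\alpha_1$. The edge $e_2$ from the west neighbor of $v'$ enters $\alpha_3$. The edge $e_3$ to the north neighbor of $v'$ leaves $\alpha_4$. These three neighbors are the \emph{ports} of $x$, $y$, and $z$, respectively. The edge from the south neighbor of $v$ enters $\beta_1$, and the eastward edges of $v$ and $v'$ leave $\beta_2$ and $\beta_3$.

\paragraph{The graphs $G$ and $H$.} Let $\phi$ consist of two variable-disjoint copies of a formula as in Property~\ref{p:sat}. We place the clause gadgets in $\Gamma$ at pairwise distance at least $g$, and a wire gadget at every other interior vertex. To each variable we assign a \emph{region}, a set of wire vertices that contains the ports of its occurrences. The regions are pairwise disjoint, and each is a connected union of overlapping unit squares. Hence each induces a strongly connected subgraph of $\Lambda$.

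Such regions can be found in polynomial time. Take a planar orthogonal grid drawing of the subcubic incidence graph~\cite{Valiant}, enlarge it by a constant factor, and thicken its edges to strips two vertices wide. Near a clause gadget with $v=(0,0)$, reroute the strips so that they end as follows:
\begin{itemize}
\item for a binary clause, as $\{0,1\}\times\{j\ge1\}$ and $\{0,1\}\times\{j\le-1\}$;
\item for a ternary clause, as $\{-2,-1\}\times\{j\le0\}$, $\{i\le-1\}\times\{1,2\}$, and $\{0,1\}\times\{j\ge2\}$.
\end{itemize}
Since $x$ and $z$ can be exchanged, both cyclic orders of a ternary clause are realizable.

In each region we choose a spanning arborescence of $\Lambda$. If the variable has at most one positive occurrence, its arcs point away from a root, which is the port of that occurrence if there is one. Otherwise the variable has at most one negative occurrence, and the arcs point towards a root, which is the port of that occurrence if there is one. The edges of $\Gamma$ underlying these arborescences and those joining clause gadgets to their ports remain short. All other remaining edges of $\Gamma$ become long. This defines $G$.

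Each cell of $\Gamma$ corresponds to a face of $G$. Its \emph{bottom} is the sink $\tau$ of a gadget, if one lies on it, and otherwise the source of the face. Its \emph{top} is the source $\sigma$ of a gadget, if one lies on it, and otherwise the sink of the face. Let $H$ be obtained from $G$ by adding a long edge from the bottom to the top of every cell.

\begin{prp}\label{p:GH}
$G$ is a rigid planar poset of maximum degree $3$, and $H$ is a planar lattice of maximum degree $4$. Both have girth at least $g$. The only left or right paths of faces of $H$ that contain no long edge are $\sigma h\tau$ in the wire gadgets, and $\sigma h_1h_2$, $\alpha_2h_2\tau$, $\sigma h_1h_2\tau$ in the ternary gadgets.
\end{prp}
\begin{proof}
Drawing every gadget close to what it replaces, and the added long edges along the diagonals of the cells, gives an upward planar drawing of $H$ with one source and one sink. All vertices of $G$ have degree at most $3$, and each gains at most one edge in $H$.

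A face of $H$ that is not inside a gadget is half of a cell. One of its paths contains the added long edge. The other passes the north-west or south-east corner of the cell. There it contains a long edge of the wire or ternary gadget at that corner, or else a long edge of $\Gamma$ incident to the corner. The faces inside the gadgets can be read off from the definitions. This proves the last claim. In particular, all left and right paths have at least two edges, so neither $H$ nor $G$ has a transitive edge.

Up to subdivisions, a wire gadget arises by splitting $v$ into $\alpha_2,\beta_2$ and adding the handles $\alpha_1\beta_1$ and $\sigma\tau$. A ternary gadget arises by splitting $v$ into $\beta_1,\beta_2$ and $v'$ into $\beta_3,\alpha_4$, and adding the handles $\alpha_1\alpha_3$, $\sigma\tau$, and $\alpha_2h_2$. Hence $G$ is rigid.

A cycle that uses a long edge has length at least $g$. The short edges inside a gadget form a tree, and so does each arborescence. A region is joined to a clause gadget by at most one short edge. A cycle of short edges therefore visits two clause gadgets, and also has length at least $g$.
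\end{proof}

\begin{theorem}\label{t:poset}
For every fixed $g$, deciding whether a DAG has page-number at most $2$ is \NP-complete for planar posets of maximum degree $3$ and girth at least $g$. It is also \NP-complete for planar lattices of maximum degree $4$ and girth at least $g$.
\end{theorem}
\begin{proof}
We show that $H$ has a $2$-page book embedding if $\phi$ is satisfiable, and that $\phi$ is satisfiable if $G$ has one. Since $G\subseteq H$, this proves both statements. We refer to three chains of inequalities in a ternary gadget:
\begin{equation}\label{e:chains}
\begin{gathered}
\chi(e_1)\le\chi(\sigma\alpha_1)\le\chi(\sigma h_1),\qquad
\chi(e_2)\le\chi(\alpha_2\alpha_3)\le\chi(\alpha_2h_2)\le\chi(h_1h_2),\\
\chi(e_3)\le\chi(\alpha_4\tau)\le\chi(h_2\tau).
\end{gathered}
\end{equation}
They say precisely that the short edges are sorted at the vertices of the gadget.

Suppose that $\phi$ is satisfied. Let $u_v$ be the value of the variable whose region contains $v$, or $0$ if there is none, and define $\kappa_v$ accordingly. In the wire gadget of $v$, give color $\kappa_v$ to the short edges incident to $\sigma,\alpha_1,\beta_1$, and color $1-\kappa_v$ to the short edges incident to $\tau,\alpha_2,\beta_2$. This is consistent, because neighbors in a region have opposite values of $\kappa$. The path $\sigma h\tau$ receives both colors.

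At a binary gadget with north port $v^+$ and south port $v^-$, we now have $\chi(c)=\kappa_{v^+}$ and $\chi(a')=1-\kappa_{v^-}$. The clause is equivalent to $\kappa_{v^+}+\kappa_{v^-}\le1$, that is, to $\chi(c)\le\chi(a')$. Coloring $\mu$ like $c$ thus keeps the short edges sorted.

At a ternary gadget, the first port is odd and the other two are even. So $e_1,e_2,e_3$ have the colors $x,1-y,z$, and some $e_i$ has color $0$. Give color $0$ to the edges of the gadget in the $i$-th chain of \eqref{e:chains}, and color $1$ to those in the other two chains. The left path $\sigma h_1h_2\tau$ contains color $0$. Each of the right paths $\sigma h_1h_2$ and $\alpha_2h_2\tau$ meets two chains, so it contains color $1$.

Finally, color the first and last edges of the long edges so that the coloring stays sorted, and use both colors on the inner edges of each long edge. By Property~\ref{p:GH}, all faces of $H$ are satisfied, and Property~\ref{p:suf} applies.

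Conversely, take a $2$-page book embedding of $G$. By rigidity, we may assume that it has our combinatorial embedding, possibly with a different outer face. This determines the left-to-right orders at every vertex that has both incoming and outgoing edges. The outer face lies inside at most one gadget. We restrict attention to a copy of the formula that does not use this gadget. By Property~\ref{p:nec}, all faces inside its gadgets are satisfied.

In a wire gadget, $\sigma h\tau$ is both a left and a right path, so $\chi(h\tau)=1-\kappa_v$. Condition (F1) and sortedness at $\alpha_1,\beta_1,\alpha_2,\beta_2$ give
\begin{equation}\label{e:wire}
\chi(a)\le\kappa_v\le\chi(a'),\qquad\chi(c)\le1-\kappa_v\le\chi(c').
\end{equation}
Hence a short edge between wire vertices $v,v'$ forces $\kappa_v+\kappa_{v'}\ge1$ if it goes east, and $\kappa_v+\kappa_{v'}\le1$ if it goes north. In both cases, $u$ does not decrease along the corresponding arc of $\Lambda$. Assign to each variable the value of $u$ at the root of its arborescence. Then $u$ is at most this value at the ports of positive occurrences, and at least this value at the ports of negative occurrences. It therefore suffices to show that every clause is satisfied by the values of $u$ at its ports.

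For a binary clause, \eqref{e:wire} and sortedness give $\kappa_{v^+}\le\chi(c)\le\chi(\mu)\le\chi(a')\le1-\kappa_{v^-}$, as required. For a ternary clause whose three literals are false at the ports, \eqref{e:wire} gives color $1$ to $e_1,e_2,e_3$. The chains \eqref{e:chains} hold by sortedness and, at $\sigma$ and $\tau$, by (F1). So the left path $\sigma h_1h_2\tau$ has only color $1$, contradicting (F2). The chosen copy is thus satisfiable, and so is $\phi$.
\end{proof}

\section{Optimality of the Restrictions}\label{sec:optimal}

The underlying graph of a DAG of maximum degree $2$ consists of paths and cycles, so two pages suffice~\cite{HPT}. Hence the degree bound for posets in Theorem~\ref{t:poset} is optimal. The degree bound for lattices is optimal as well, even if transitive edges are allowed.

\begin{theorem}\label{t:cubic}
Every $st$-planar graph $G$ of maximum degree $3$ has a $2$-page book embedding, which can be computed in linear time.
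\end{theorem}
\begin{proof}
Fix an upward planar embedding, with source $s$ and sink $t$. Only $s$ can have three outgoing edges; if it does, let $e_s$ be the middle one. Define $e_t$ likewise from the incoming edges of $t$.

Assume first that no face has a right path that starts with $e_s$ and ends with $e_t$. In particular, no edge is both $e_s$ and $e_t$. Give color $0$ to the left boundary and add the faces one at a time, coloring their right paths. If $q=1$, give color $1$ to $r_1$. Otherwise, copy the colors of $\ell_1,\ell_p$ to $r_1,r_q$ and give color $0$ to the other edges. If this uses no color $1$, recolor one of $r_1,r_q$ that is neither $e_s$ nor $e_t$. Then (F1) holds and every right path contains color $1$. By Property~\ref{p:suf}, it suffices to show that every left path contains color $0$.

Call an edge of color $1$ \emph{low} if it is the first edge of a right path, and \emph{high} if it is the last. Every edge of color $1$ is low or high. The leftmost edges at $s$ and $t$ have color $0$. So $e_s$ or $e_t$ gets color $1$ only if it is a whole right path, in which case it is both low and high. The head of a high edge has two incoming edges, and the tail of a low edge has two outgoing edges. As there is no vertex of degree $4$, a high edge is never followed by a low edge.

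Suppose that a left path $\ell_1,\dots,\ell_p$ has only color $1$. If $\ell_1$ is low, its tail is the source of two faces, so $\ell_1=e_s$. Thus $\ell_1$ is high in any case, and symmetrically $\ell_p$ is low. By induction, $\ell_2,\dots,\ell_p$ are high and not low, which forces $p=1$. Then $\ell_1$ is both low and high, so $\ell_1=e_s=e_t$, a contradiction.

Now assume that some right path starts with $e_s$ and ends with $e_t$. Its face separates $G$ into $st$-planar graphs $G_1$ and $G_2$ that share only $s$ and $t$. These two vertices have degree $1$ in $G_1$ and degree $2$ in $G_2$, so the first case provides book embeddings of both graphs. In that of $G_2$, one edge at $s$ joins consecutive vertices, so we may put both edges at $s$ in the same page. Insert the inner vertices of $G_1$ right after $s$, keeping their order and the pages of the edges of $G_1$. The only possible crossings are between the edge of $G_1$ entering $t$ and the edges of $G_2$ leaving $s$. Assigning the former to the other page removes them.
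\end{proof}

Faces of planar lattices have length at least $4$. The next theorem shows that length $5$ cannot be dropped from Theorem~\ref{t:lattice}, and it classifies all sets of face lengths. Its first part is an elementary observation; the case $F=\{4\}$ appears in~\cite{Binucci}.

\begin{theorem}\label{t:faces}
Let $F$ be a set of integers greater than $3$. Consider planar lattices given with an embedding in which all internal faces have lengths in $F$. If $F$ has no odd element, they all have page-number at most $2$. Otherwise, deciding whether they do is \NP-complete.
\end{theorem}
\begin{proof}
If all faces are even, the graph is bipartite. Color each edge by the class of its tail. The outgoing edges of a vertex then agree, as do its incoming edges, and colors alternate along directed paths. Hence all faces are satisfied.

Let $2k+1\in F$, and take the graph $G$ from the proof of Theorem~\ref{t:lattice}. We add paths to $G$ so that all faces have length $2k+1$, and show that every coloring satisfying all faces extends. Since $G$ is a subgraph of the new lattice, the answer is then unchanged.

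In a face of length $4$, add a path $Z$ of $2k-1$ edges from the source to the sink. Color its first and last edges like $\ell_1$ and $\ell_2$, and give color $1$ to the others. Then $Z$ contains both colors, and both new faces are satisfied. This completes the case $k=2$.

If $k\ge3$, consider also a face of length $5$, by symmetry with $p=2$ and $q=3$. Add a path $Z$ of $2k-1$ edges from the source to the sink. To its right, add a path $Z'$ of $k$ edges from the source to the head of the $(k+1)$-th edge of $Z$. The three new faces have length $2k+1$. Color the first edges of $Z$ and $Z'$ like $\ell_1$, and the last edge of $Z$ like $\ell_2$. Give color $1$ to the second edges of $Z$ and $Z'$, and color $0$ to all other new edges. Then (F1) holds. Each new right path contains one of the second edges and each new left path contains one of the third edges, which gives (F2).
\end{proof}

\section{Conclusions}\label{sec:conclusions}

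We have answered the question of Bekos et al.~\cite{Bekos}: the two-page problem is \NP-complete for planar lattices, and under ETH the algorithm of Binucci et al.~\cite{Binucci} has the optimal exponent. Hardness begins exactly at maximum degree $4$ for planar lattices and $st$-planar graphs, and at maximum degree $3$ for planar posets and general DAGs.

All our results concern two pages. What is the complexity of deciding whether a planar lattice has page-number at most $3$? Hardness for every fixed number of pages would, unless $\textsf{P}=\NP$, show that planar posets have unbounded page-number, and so answer the question of Nowakowski and Parker~\cite{NP89}.

\end{document}
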